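\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{qu}[theorem]{Question}
\newtheorem{eg}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ncal}{\mathcal{N}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Non-invariance of the Brauer-Manin obstruction]{Singular fibers and
non-invariance of the Brauer-Manin obstruction for $3$-folds}
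\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of H. Wu's theorems that, for Ch\^atelet surface bundles
over curves, the Brauer-Manin obstruction may control weak approximation or
the Hasse principle over a number field $K$ and cease to do so over a given
extension $L$. For weak approximation we blow up one closed point of a constant
family. For the Hasse principle we use the singular fiber
$y^2-az^2=c(x^2-b)^2$. The second argument works for every nontrivial extension
$L/K$, and an additional construction of the base curve frees it from Stoll's
conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $X$ be a projective variety over a number field $K$. Its Brauer-Manin set
$X(\A_K)^{\Br}$ consists of the points $(x_v)\in X(\A_K)=\prod_vX(K_v)$ with
$\sum_v\inv_v\alpha(x_v)=0$ for all
$\alpha\in\Br(X)=H^2_{\textup{\'et}}(X,\mathbb{G}_m)$. By global reciprocity,
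classes from $\Br(K)$ impose no condition, and $X(K)\subset X(\A_K)^{\Br}$.
The Hasse principle fails for $X$ when $X(\A_K)\ne\emptyset=X(K)$, and the
Brauer-Manin obstruction \emph{explains} this failure when
$X(\A_K)^{\Br}=\emptyset$. For a finite set $S$ of places, \emph{weak
approximation with Brauer-Manin obstruction off $S$} means that $X(K)$ is dense
in the image of $X(\A_K)^{\Br}$ in $\prod_{v\notin S}X(K_v)$.

Stoll \cite{St07} conjectured that smooth projective curves have this last
property off the set $\infty_K$ of archimedean places. In higher dimension the
obstruction is insufficient. The first unconditional example is due to
Skorobogatov \cite{Sk99}. Poonen \cite{Po10} found examples among Ch\^atelet
surface bundles over curves with finitely many rational points, and his method
was developed in \cite{HS14,CTPS16}.

\subsection{Questions}
Fix a nontrivial extension of number fields $L/K$. Call a variety \emph{nice}
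if it is smooth, projective and geometrically connected. Following Liang
\cite{Li23}, Wu \cite{Wu20} asked two questions about a nice $K$-variety $X$.

\begin{qu}\label{q:WA}
When $X(K)\neq\emptyset$, does weak approximation with Brauer-Manin obstruction
off $S$ pass from $X$ to $X_L$, with $S$ replaced by the places above it?
\end{qu}

\begin{qu}\label{q:HP}
Let the Hasse principle fail for both $X$ and $X_L$. If the Brauer-Manin
obstruction explains the first failure, does it explain the second?
\end{qu}

\subsection{Main results for Ch\^atelet surface bundles over curves}
As in \cite{Wu20}, a \emph{Ch\^atelet surface bundle} is a faithfully flat
morphism $X\to C$ from a nice variety to a nice curve, whose generic fiber is a
Ch\^atelet surface. Flatness is automatic for a surjection of this kind.

\subsubsection{A negative answer to Question \ref{q:WA}}
Under Stoll's conjecture, Liang \cite{Li23} gave counterexamples with $L/K$
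quadratic, and Wu \cite[Theorem 6.2.1]{Wu20} gave them for every $L/K$. We
reprove Wu's theorem. In his statement $X$ may depend on $T$; here it does not.

\begin{thm}\label{thm:A}
Assume Stoll's conjecture over $K$. For every nontrivial finite extension $L/K$
there is a Ch\^atelet surface bundle $X\to C$ over $K$ such that
\begin{itemize}
\item $X(K)\ne\emptyset$, and weak approximation with Brauer-Manin obstruction
off $\infty_K$ holds for $X$;
\item for each finite set $T$ of places of $L$, weak approximation with
Brauer-Manin obstruction off $T$ fails for $X_L$.
\end{itemize}
\end{thm}

\subsubsection{A negative answer to Question \ref{q:HP}}
Under Stoll's conjecture, Wu proved the next statement when $[L:K]$ is odd and
when $L$ has a real place \cite[Theorems 6.3.1 and 6.3.2]{Wu20}. He later
answered both questions by surfaces, for every $L/K$ and under the same
conjecture \cite{Wu21}. Hu and Liang \cite{HL}, whom we cite from memory,
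treated Ch\^atelet surface bundles for every $L/K$ by Lagrange interpolation,
also conditionally.

\begin{thm}\label{thm:B}
For every nontrivial extension of number fields $L/K$ there is a Ch\^atelet
surface bundle $X\to C$ over $K$ such that
\begin{itemize}
\item $X(\A_K)\ne\emptyset$ and $X(\A_K)^{\Br}=\emptyset$;
\item $X_L(\A_L)^{\Br}\ne\emptyset$ and $X(L)=\emptyset$.
\end{itemize}
\end{thm}

Under Stoll's conjecture both proofs are complete at the end of Section
\ref{s:main}, and they cover the three theorems of \cite{Wu20} just cited.
Section \ref{s:uncond} is a supplement, which removes the conjecture from
Theorem \ref{thm:B}. We know of no earlier unconditional proof for all $L/K$.

\subsubsection{Main ideas behind the constructions}
From Poonen, Liang and Wu we keep the plan of prescribing the fibers over the
finite set $C(L)$. In \cite{Wu20} these fibers are smooth. That choice requires
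three families of Ch\^atelet surfaces, each analyzed place by place, the
theorem of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer on such surfaces,
and Poonen's determination of $\Br(X)$. We need none of these, and we do not
reprove Wu's auxiliary results on smooth Ch\^atelet surfaces. Instead we use
singular fibers, as Harpaz and Skorobogatov did \cite{HS14}, and we compare
values of Brauer classes along rational curves, as in
\cite[Section 3.2]{CTPS16}.

For Theorem \ref{thm:A} it is enough to have a fiber with two rational
components meeting in a rational point. This mechanism appears in \cite{Wu21},
where a pair of lines is obtained by pulling back a pencil of conics along a
specially chosen map. We get such a fiber by blowing up a point in a product.
That blowing up can destroy density in the Brauer-Manin set is, as we recall,
noted in \cite[Section 6]{CTPS16}.

For Theorem \ref{thm:B} we use the surface $y^2-az^2=c(x^2-b)^2$. It has a point
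over a field exactly when the quaternion algebra $(a,c)$ splits or $b$ is a
square. Its local and global points can therefore be read off at once, and one
rational curve shows that it has no Brauer-Manin obstruction. Pairing a conic
with a quadratic field in which its two bad places split is a device from
\cite[Section 3.2]{CTPS16}, where it is applied to a geometrically reducible
fiber. No local invariants are counted, so the parity of $[L:K]$ and the real
places play no role.

\section{Notation and preliminaries}

We write $\Ocal_K$ for the ring of integers of $K$, and $\FF_v$ for the residue
field at a finite place $v$. By \v{C}ebotarev's theorem, infinitely many $v$
split completely in $L$; for these there is a $K$-embedding $L\to K_v$. Below,
$k$ is a field of characteristic zero.

\subsection{Lines and conics}\label{ss:conics}
We have $\Br(\PP^1_k)=\Br(k)$. Hence a Brauer class on a variety takes one and
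the same value at the images of all $k$-points under a morphism from $\PP^1_k$.

For $a,c\in k^\times$, let $q=(a,c)\in\Br(k)$ and let $\Gamma$ be the conic
$y^2-az^2=cw^2$. We use the following classical facts.
\begin{itemize}
\item $\Gamma(k)\neq\emptyset$ if and only if $q=0$.
\item The map $\Br(k)\to\Br(\Gamma)$ is onto \cite[Lemma 2.1]{CTPS16}.
\item The kernel of $\Br(k)\to\Br(k(\Gamma))$ is $\{0,q\}$ (Witt's theorem, see
\cite[Theorem 5.4.1]{GS06}).
\item Given two distinct finite places of a number field, some $(a,c)$ is
nonsplit at these two places and at no other \cite[Theorem 14.6.1]{Vo21}.
\end{itemize}

\subsection{Conic bundles}\label{ss:bundles}
We use the models of \cite{Po10}. Let $\Ncal$ be a line bundle on a nice
$k$-variety $B$, let $s$ be a nonzero section of $\Ncal^{\otimes2}$, and let
$a\in k^\times$. The equation
\begin{equation}\label{eq:bundle}
y^2-az^2=sw^2
\end{equation}
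defines a projective, geometrically connected variety in the bundle of lines of
$\Ncal\oplus\Ncal\oplus\Ocal_B$. At a singular point we have $y=z=s=0$ and
$ds=0$. So the variety is nice if the zero scheme of $s$ is smooth. Ch\^atelet
surfaces are the case where $B=\PP^1$, $\Ncal=\Ocal(2)$, and $s$ is a separable
quartic in the coordinate $x$.

\section{Singular Ch\^atelet surfaces}

Let $k$ be a number field, let $a,b,c\in k^\times$, and keep the notation
$q,\Gamma$. Denote by $F_b\to\PP^1$ the surface \eqref{eq:bundle} with
$\Ncal=\Ocal(2)$ and $s=c(x^2-b)^2$.

\begin{proposition}\label{p:F}\leavevmode
\begin{enumerate}
\item For any field $k'\supset k$, the set $F_b(k')$ is nonempty if and only if
$q_{k'}=0$ or $b$ is a square in $k'$.
\item If $F_b(\A_k)\neq\emptyset$, then $F_b(\A_k)^{\Br}\neq\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Consider the fiber over $x\in\PP^1(k')$. If $x^2=b$, it contains the point
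$y=z=0$. Otherwise, including when $x=\infty$, it is isomorphic to
$\Gamma_{k'}$.

(2) We may assume that $b$ is not a square, since otherwise $F_b$ has a rational
point. Identify $\Gamma$ with the fiber over $\infty$. Let $R$ be the closed
point $x^2=b$, $y=z=0$, with residue field $M=k(\sqrt b)$. By (1), the subscheme
$\Gamma\cup R$ has an adelic point. It therefore suffices to show that any
$\alpha\in\Br(F_b)$ vanishes on $\Gamma$ and on $R$ after subtracting an element
of $\Br(k)$.

As $\Br(k)\to\Br(\Gamma)$ is onto, we can arrange that $\alpha|_\Gamma=0$. Let
$(y_0:z_0:1)$ be the generic point of $\Gamma_M$. Over the field $M(\Gamma)$,
the bundle $F_b\to\PP^1$ has the section
\[
x\longmapsto\bigl((x^2-b)y_0:(x^2-b)z_0:1\bigr).
\]
It sends $\infty$ into $\Gamma$ and $\sqrt b$ to $R$. Thus $\alpha(R)\in\Br(M)$
becomes zero over $M(\Gamma)$, and so it is $0$ or $q_M$. In the second case
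replace $\alpha$ by $\alpha-q$, which still vanishes on $\Gamma$.
\end{proof}

\section{Stoll's conjecture for curves}

We need only the following part of \cite[Conjecture 9.1]{St07}.

\begin{conjecture}\label{c:Stoll}
Weak approximation with Brauer-Manin obstruction off $\infty_K$ holds for every
nice curve over $K$.
\end{conjecture}

\begin{definition}
A nice curve $C$ over $K$ is \emph{admissible} for $L/K$ if
$C(\A_K)\neq\emptyset$, the set $C(L)$ is finite and strictly larger than
$C(K)$, and Conjecture \ref{c:Stoll} holds for $C$.
\end{definition}

Let $C$ be admissible and let $X\to C$ be a morphism of projective varieties.
The finite set $C(K)$ is closed in $\prod_{v\notin\infty_K}C(K_v)$, and
$X(\A_K)^{\Br}$ maps into $C(\A_K)^{\Br}$. Hence:
\begin{equation}\label{eq:fiber}
\parbox{0.8\textwidth}{for each $(x_v)\in X(\A_K)^{\Br}$ there is $P\in C(K)$
such that $x_v$ lies in the fiber $X_P$ for all finite $v$.}
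\end{equation}

\begin{lemma}\label{l:curve}
If Conjecture \ref{c:Stoll} holds, there is an admissible curve with a
$K$-point.
\end{lemma}

\begin{proof}
Write $L=K(\theta)$. Take a separable $f\in K[t]$ of odd degree at least $5$
with $f(\theta)=0$, and let $C$ be the nice model of $y^2=f(t)$. Its point at
infinity is $K$-rational, and $(\theta,0)\in C(L)\setminus C(K)$. Its genus is
at least $2$, so $C(L)$ is finite by Faltings's theorem.
\end{proof}

\section{Main results for Ch\^atelet surface bundles over curves}\label{s:main}

\subsection{A preparation lemma}
This lemma is used only for the Hasse principle.

\begin{lemma}\label{l:family}
Let $\Sigma$ be a finite set of closed points of a nice curve $C$ over $K$. Let
$a,c\in K^\times$, and let $b_P\in K^\times$ for $P\in\Sigma$. There is a
Ch\^atelet surface bundle $X\to C$ whose fiber over each $P\in\Sigma$ is
$(F_{b_P})_{K(P)}$, and which contains $U\times\Gamma$ for some nonempty open
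$U\subset C$.
\end{lemma}

\begin{proof}
Choose $b,h\in K(C)$ such that, at each $P\in\Sigma$, the function $b$ has value
$b_P$ and $h$ has a simple zero. Choose an effective divisor $D$, disjoint from
$\Sigma$ and bounding the poles of $b$ and $h$, of degree so large that
$\Ocal(2D-2\Sigma)$ is generated by global sections. For general global sections
$g_0,\dots,g_3$ of this sheaf, put
\[
s=c(x^2-b)^2+h+g_3x^3+g_2x^2+g_1x+g_0 .
\]
This is a section of $\Ncal^{\otimes 2}$ on $C\times\PP^1$, where
$\Ncal=\Ocal(D)\boxtimes\Ocal(2)$. Its zero scheme is smooth, for the following
reasons.
\begin{itemize}
\item On $(C\setminus\Sigma)\times\A^1$ the sections $s$ have no base point, as
one sees by varying $g_0$. Bertini's theorem \cite[III.10.9 and 10.9.2]{Ha77}
applies.
\item At a zero of $s$ on $\Sigma\times\A^1$, the functions $(x^2-b)^2$ and
$g_i$ vanish to order at least two. So $ds=dh\neq0$.
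\item Near $C\times\{\infty\}$ the section reads $c+g_3u+\cdots$, with $u=1/x$.
As a section of $\Ocal(2D)$, the constant $c$ vanishes only on $D$, where a
general $g_3$ does not vanish.
\end{itemize}
Thus \eqref{eq:bundle} defines a nice variety $X$ over $C$ with the required
fibers. The zero scheme of $s$ is reduced, so the quartic $s\in K(C)[x]$ is
separable and the generic fiber is a Ch\^atelet surface. For $U=C\setminus D$,
the part of $X$ over $U\times\{\infty\}$ is $U\times\Gamma$.
\end{proof}

\subsection{Non-invariance for weak approximation}
Theorem \ref{thm:A} follows from Lemma \ref{l:curve} and the next result.

\begin{theorem}\label{t:WA}
Over any admissible curve $C$ with $C(K)\neq\emptyset$ there is a Ch\^atelet
surface bundle with the two properties in Theorem \ref{thm:A}.
\end{theorem}

\begin{proof}
Let $V$ be any Ch\^atelet surface that is rational over $K$, such as
$y^2-z^2=x^4-1$. Identify a dense open $V^0\subset V$ with an open subset of
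$\A^2$, and pick $o\in V^0(K)$. Pick $Q\in C(L)\setminus C(K)$, and let $X$ be
the blow-up of $C\times V$ at the closed point underlying $(Q,o)$. Then $X\to C$
is a Ch\^atelet surface bundle.

We first work over $K$. Every fiber over $C(K)$ is still $V$. Being smooth and
rational, $V$ has $K$-points and satisfies weak approximation. By
\eqref{eq:fiber}, the first property holds.

We now work over $L$. The fiber of $X_L$ over $Q$ is the union of an exceptional
divisor $E\cong\PP^2_L$ and the blow-up $V'$ of $V_L$ at $o$. They meet in a line
of $E$. Choose $e\in E(L)$ outside $V'$, and choose
$e'\in V^0(L)\setminus\{o\}$, viewed in $V'\setminus E$. The line through $e'$
and $o$ gives a morphism $\PP^1_L\to V'$ joining $e'$ to an $L$-point of $E$. A
line in $E$ joins that point to $e$. Hence $\alpha(e)=\alpha(e')$ for all
$\alpha\in\Br(X_L)$.

Take distinct places $w_1,w_2\notin T$. The adelic point equal to $e$ at $w_1$
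and to $e'$ elsewhere then lies in $X_L(\A_L)^{\Br}$. Let $Y$ be the union of
$V'$ and the finitely many fibers over $C(L)\setminus\{Q\}$. It is Zariski
closed, and $X(L)\subset Y\cup E$. But a point close to $e$ at $w_1$ lies
outside $Y$, and a point close to $e'$ at $w_2$ lies outside $E$. So our adelic
point cannot be approximated off $T$.
\end{proof}

\begin{remark}
To have a nonsquare coefficient $a$, take for $V$ the surface
$y^2-az^2=(x^2-a)(1-x^2)$ of \cite{Wu20}. The substitution
$y+z\sqrt a=(x+\sqrt a)(y_1+z_1\sqrt a)$ turns it into the rational quadric
$x^2+y_1^2-az_1^2=1$. With $V=\PP^1$, the same proof gives the weak
approximation theorem for surfaces in \cite{Wu21}.
\end{remark}

\subsection{Non-invariance for the Hasse principle}
Combined with Lemma \ref{l:curve}, the next result gives Theorem \ref{thm:B}
under Stoll's conjecture. Combined with Proposition \ref{p:curve}, it gives
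Theorem \ref{thm:B} as stated.

\begin{theorem}\label{t:HP}
Over any admissible curve $C$ there is a Ch\^atelet surface bundle with the two
properties in Theorem \ref{thm:B}.
\end{theorem}

\begin{proof}
Take distinct finite places $v_1,v_2,v_3$ of $K$ that split completely in $L$.
Choose $q=(a,c)$ nonsplit exactly at $v_1$ and $v_2$. By weak approximation,
choose $b\in K^\times$ that is a square at $v_1$ and $v_2$ but not at $v_3$.
Then $a$ is not a square in $K_{v_1}$. Since $L$ embeds in $K_{v_1}$ and in
$K_{v_3}$, we have $q_L\neq0$, and $b$ is not a square in $L$. Proposition
\ref{p:F}(1) gives
\[
F_a(K_{v_1})=\emptyset,\qquad F_a(L)=F_b(L)=\emptyset,\qquad
F_b(\A_K)\neq\emptyset .
\]
Apply Lemma \ref{l:family} to the closed points underlying $C(L)$, with $b_P=a$
if $P$ is $K$-rational and $b_P=b$ otherwise. We check the four assertions for
the resulting bundle $X$. Fix $Q\in C(L)\setminus C(K)$.
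\begin{itemize}
\item $X(\A_K)\ne\emptyset$. For $v\neq v_1,v_2$, the conic $\Gamma$ has a
$K_v$-point. So does $U$, because $C(K_v)$ is nonempty and hence infinite. This
gives a point of $U\times\Gamma\subset X$. For $v=v_1,v_2$, an embedding
$L\to K_v$ makes $Q$ a $K_v$-point of $C$, and its fiber $(F_b)_{K_v}$ has a
$K_v$-point.
\item $X(\A_K)^{\Br}=\emptyset$. This follows from \eqref{eq:fiber}, since any
fiber over $C(K)$ is $F_a$, which has no $K_{v_1}$-point.
\item $X_L(\A_L)^{\Br}\ne\emptyset$. This set contains the Brauer-Manin set of
the fiber $(F_b)_L$ over $Q$, which is nonempty by Proposition \ref{p:F}(2).
\item $X(L)=\emptyset$. Every fiber over $C(L)$ is $(F_a)_L$ or $(F_b)_L$.
\qedhere
\end{itemize}
\end{proof}

\section{Unconditional examples}\label{s:uncond}

\subsection{A base curve for Theorem \ref{thm:A} over $\QQ$}
Stoll proved Conjecture \ref{c:Stoll} for curves with a nonconstant map to an
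abelian variety whose Mordell-Weil and Tate-Shafarevich groups are finite
\cite[Theorem 8.6 and Corollary 7.3]{St07}. This has a standard consequence.

\begin{eg}
Let $K=\QQ$ and $L=\QQ(\theta)\neq\QQ$, and let $m$ be the minimal polynomial of
$\theta$. For all but finitely many $\mu\in\QQ^\times$, the right side of
$y^2=(\mu\,t\,m(t))^3+16$ is separable. The resulting curve has genus at least
$4$ and contains $(0,4)$ and $(\theta,4)$. It maps onto the elliptic curve
$y^2=x^3+16$, which has analytic rank $0$, so that both groups above are finite
\cite{Ko90}. Our curve is thus admissible, and Theorem \ref{thm:A} is
unconditional for $K=\QQ$.
\end{eg}

\subsection{A base curve for Theorem \ref{thm:B} over any number field}
For a curve with empty Brauer-Manin set, Conjecture \ref{c:Stoll} holds
trivially. So, by Faltings's theorem, the curve below is admissible. The product
$f(\lambda f+1)$ in its equation imitates the Ch\^atelet surfaces of Iskovskikh
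\cite{Is71} and Poonen \cite{Po09}.

\begin{proposition}\label{p:curve}
For every nontrivial extension of number fields $L/K$ there is a nice curve $C$
over $K$, of genus at least $2$, with $C(\A_K)\neq\emptyset$,
$C(\A_K)^{\Br}=\emptyset$ and $C(L)\neq\emptyset$.
\end{proposition}

\begin{proof}
\emph{Choice of parameters.} Write $L=K(\theta)$ with $\theta$ integral, and let
$m\in\Ocal_K[t]$ be its minimal polynomial. A transitive permutation group on at
least two letters has an element without fixed points. By \v{C}ebotarev's
theorem, there is therefore an odd place $v_0$ such that $m$ has no root in
$\FF_{v_0}$. Choose $d\in K^\times$ with $v_0(d)=1$ that is a square at all
archimedean and $2$-adic places.

Fix a nonsquare $\varepsilon\in\FF_{v_0}$. By interpolation there is a
nonconstant monic $r\in\Ocal_K[t]$ such that $f=mr$ has even degree $n\geq4$ and
takes the value $\varepsilon$ at every element of $\FF_{v_0}$. Adding to $r$ a
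suitable constant from the prime ideal of $v_0$, we make $f$ separable.

Let $S$ be the finite set of places $v\neq v_0$ that are archimedean or
$2$-adic, or satisfy $v(d)\neq0$ or $\#\FF_v\leq4n^2$. Choose a nonzero
$\lambda\in\Ocal_K$ such that
\begin{itemize}
\item $\lambda$ and $\lambda\varepsilon+1$ are nonsquares in $\FF_{v_0}$;
\item $\lambda$ is a square in $K_v$ for all $v\in S$, and $v(\lambda)>0$ for
all finite $v\in S$;
\item $\lambda f+1$ is separable.
\end{itemize}
For the first condition, write $\varepsilon=\xi^2+\eta^2$ in $\FF_{v_0}$ and ask
that $\lambda\varepsilon\equiv(\xi/\eta)^2$. The Chinese remainder theorem meets
all conditions at finite places. Adding a large and sufficiently divisible
positive integer then meets those at real places, and avoids the finitely many
values excluded by the third condition.

Let $C$ be the nice model of
\[
y^2=f(t)\bigl(\lambda f(t)+1\bigr).
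\]
It has genus $n-1\geq3$ and contains the $L$-point $(\theta,0)$.

\emph{Local points.} For $v\in S$, the points at infinity are $K_v$-rational.
For $v=v_0$ there is a point with $t=0$, as $\varepsilon(\lambda\varepsilon+1)$
is a nonzero square. For any other $v$, put $N=\#\FF_v>4n^2$ and let
$G\in\FF_v[t]$ be the reduction of $f(\lambda f+1)$. By Hensel's lemma it is
enough that $G$ take a nonzero square value on $\FF_v$.

Suppose that $G$ is a square in $\overline{\FF}_v[t]$. Then so are its two
coprime factors, say $f=\varphi^2$ and $\lambda f+1=\psi^2$. The identity
$(\psi-\sqrt\lambda\,\varphi)(\psi+\sqrt\lambda\,\varphi)=1$ makes
$\sqrt\lambda\,\varphi$ constant, so $\lambda=0$ in $\FF_v$. Now $G=f$ is monic,
hence a square in $\FF_v[t]$, and any $t$ that is not a root will do. If $G$ is
not a square in $\overline{\FF}_v[t]$, Weil's bound \cite[Theorem 5.41]{LN97}
for the quadratic character $\chi$ gives
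\[
\Bigl|\sum_{t\in\FF_v}\chi(G(t))\Bigr|\leq(2n-1)\sqrt N<N-2n .
\]
At most $2n$ terms are zero, so some term equals $1$.

\emph{The obstruction.} The divisor of $f$ on $C$ is divisible by $2$, so the
quaternion class $A=(d,f)$ lies in $\Br(C)$. We claim that its invariant on
$C(K_v)$ is $1/2$ for $v=v_0$ and $0$ for all other $v$. By continuity, we need
only consider affine points $(t,y)$ with $y\neq0$. At such a point $f(t)$ and
$\lambda f(t)+1$ have the same class modulo squares. At archimedean and $2$-adic
places $d$ is a square, so let $v$ be odd.
\begin{itemize}
\item Let $v(t)<0$. Then $f(t)$ is a square, as $f$ is monic and integral of
even degree, and the invariant is $0$. This case cannot occur at $v_0$, where
$\lambda f(t)+1$ would have the square class of $\lambda$.
\item Let $v(t)\geq0$ and $v=v_0$. Then $f(t)$ is a nonsquare unit and $v(d)=1$,
so the invariant is $1/2$.
\item Let $v(t)\geq0$ and $v\neq v_0$. If $v(\lambda f(t))>0$, then
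$\lambda f(t)+1$ is a square, and hence so is $f(t)$. Otherwise $\lambda$ and
$f(t)$ are units, so $v\notin S$ and $d$ is a unit too. In both cases the
invariant is $0$.
\end{itemize}
The invariants of $A$ sum to $1/2$ at every adelic point, so
$C(\A_K)^{\Br}=\emptyset$.
\end{proof}

\end{document}
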